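\documentclass[12pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dh}{}
\newcommand{\dhgh}{d_{hGH}}

\title{An isometry theorem for filtrations of closure spaces}
\author{Claude}
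\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N31; Secondary 54A05, 18N60, 05C20}

\begin{document}

\begin{abstract}
Bubenik and Mili\'cevi\'c proved that homotopy-invariant functors on closure spaces yield persistence modules that are stable for the Gromov-Hausdorff distance. We strengthen their inequality to an equality. For each of their six homotopy theories and any two filtrations, the largest interleaving distance produced by a homotopy-invariant functor to an $\infty$-category is twice the infimum of the Gromov-Hausdorff distances between homotopy equivalent filtrations. No finiteness or tameness is assumed. We also show that homotopy invariance is necessary for stability, and that functors to ordinary categories suffice for the equality in exactly one of the six theories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

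Persistent homology can be used on noisy data because it is stable~\cite{CdSO}. Bubenik and Mili\'cevi\'c~\cite{BM} proved a stability theorem that covers metric spaces, weighted graphs, weighted directed graphs and filtered topological spaces at once, by regarding all of them as filtrations of \v{C}ech closure spaces~\cite{Cech}. They defined six homotopy theories $(J,\otimes)$, one for each interval $J\in\{I_\tau,J_\top,J_+\}$ and product $\otimes\in\{\times,\boxplus\}$, and a Gromov-Hausdorff distance $d_{GH}$. They showed that
\[
 d_I(HX,HY)\le 2d_{GH}(X,Y) \tag{$*$}
\]
for every functor $H$ that is invariant for one of these theories, where $d_I$ is the interleaving distance.

The two sides of $(*)$ can be far apart, for two reasons. The right side measures features that no homotopy-invariant functor can detect. The left side forgets the homotopies that make an interleaving commute. We show that these are the only reasons.

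\subsection*{Our contributions}

Fix one of the six theories. Write $X\simeq X'$ if two filtrations are joined by a zigzag of natural transformations whose components are $(J,\otimes)$-homotopy equivalences.

\begin{definition*}[Definition~\ref{def:hgh}]
The \emph{homotopy Gromov-Hausdorff distance} is
\[
 \dhgh(X,Y)=\inf\{d_{GH}(X',Y') \mid X'\simeq X,\ Y'\simeq Y\}.
\]
\end{definition*}

This is at most $d_{GH}$. For finite metric spaces it may vanish while $d_{GH}$ is arbitrarily large (Example~\ref{ex:gap}).

\subsubsection*{Stability and isometry}

We let functors take values in $\infty$-categories, where an interleaving includes all of its coherence homotopies. Ordinary categories are a special case, so the following contains $(*)$.

\begin{theorem*}[Theorems~\ref{thm:stability} and~\ref{thm:isometry}]
Let $X$ and $Y$ be arbitrary $\R$-filtrations of closure spaces. Then
\[
 \max_F\, d_I(FX,FY)=2\dhgh(X,Y),
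\]
where $F$ ranges over the $(J,\otimes)$-homotopy invariant functors from closure spaces to $\infty$-categories. One explicit functor attains the maximum for all $X$ and $Y$.
\end{theorem*}

It follows that $\dhgh$ satisfies the triangle inequality and is the largest homotopy-invariant pseudometric below $d_{GH}$ (Corollary~\ref{cor:universal}).

The upper bound is the easy half. For the lower bound we must replace a homotopy coherent interleaving by a strict one. The usual rectification theorems require a model structure or homotopy colimits, and for graphs these are known to be missing~\cite{GS,CKK}. The concrete difficulty is that a discrete homotopy has a length, and a coherent interleaving contains infinitely many homotopies, of unbounded length, through each parameter value. We show that an arbitrarily small increase of the interleaving parameter allows these lengths to be bounded (Proposition~\ref{prop:bounding}).

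\subsubsection*{Application to weighted directed graphs}

For the four theories with a discrete interval and finite data, the infimum is attained by finite data.

\begin{theorem*}[Theorem~\ref{thm:finite}]
Let $J\ne I_\tau$ and let $X,Y$ be finite weighted digraphs at finite distance. There is one finite digraph $G$ with weights $w,w'$ such that $(G,w)\simeq X$, $(G,w')\simeq Y$ and $\|w-w'\|_\infty=2\dhgh(X,Y)$.
\end{theorem*}

\subsubsection*{The hypotheses}

Finally we determine the role of the two hypotheses on the functor.

\begin{theorem*}[Theorems~\ref{thm:necessary} and~\ref{thm:ordinary}]
A functor from closure spaces to a locally small category satisfies $(*)$ for all $X,Y$ if and only if it is $(J_\top,\times)$-homotopy invariant. The equality above holds with $F$ restricted to functors with values in ordinary categories if and only if $(J,\otimes)=(I_\tau,\boxplus)$.
\end{theorem*}

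\subsection*{Related work}

Kapulkin and Koyanagi~\cite{KK} recently proved stability for path complexes and hypergraphs, which lie outside the setting of $(*)$. For finite filtered simplicial complexes, M\'emoli and Okutan~\cite{MO} bounded the interleaving distance of persistent homology by a distance below $2d_{GH}$, defined by vertex maps and contiguity classes. It does not record coherence, and we claim no inequality between it and $\dhgh$.

Our model is the work of Blumberg and Lesnick~\cite{BL}, who introduced the homotopy interleaving distance for topological spaces, proved its universality, and lifted Vietoris-Rips stability to it. Lanari and Scoccola~\cite{LS} studied the rectification of interleavings in cofibrantly generated model categories. The use of Toda brackets in Section~\ref{sec:ordinary} comes from these two papers. Pulling filtrations back to a correspondence is due to M\'emoli~\cite{Me}, and Scoccola~\cite{Sc} described the metric Gromov-Hausdorff distance as a quotient of an interleaving distance. Proposition~\ref{prop:strict} is the closure space form of these ideas.

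The description of coherent diagrams by cubes, and their rectification for topological spaces, are due to Boardman and Vogt~\cite{BV,Vogt}. For graphs and the product $\boxplus$, Lemma~\ref{lem:box} and the resulting $\infty$-category are due to Carranza and Kapulkin~\cite{CK}; we adapt them to all six theories. Deloup~\cite{De} studied the collapse of the fundamental group under separately continuous homotopies, which underlies the case $(I_\tau,\boxplus)$ of the last theorem.

\section{Closure spaces}\label{sec:closure}

In this section we recall what we need from~\cite{Cech,BM} and translate correspondences into strict interleavings.

\subsection{Neighborhoods and products}

A \emph{closure space} is a set with a filter of \emph{neighborhoods} at each point, all containing that point. The closure $c(A)$ consists of the points whose neighborhoods all meet $A$. A map is \emph{continuous} if it pulls neighborhoods of $f(x)$ back to neighborhoods of $x$. We write $\Cl$ for the resulting category. Finite closure spaces are the same as finite digraphs, with an edge from $x$ to $y\neq x$ when $y\in c(x)$.

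In $A\times B$ the sets $U\times V$ form a neighborhood base at $(a,b)$, and in $A\boxplus B$ the sets $(U\times\{b\})\cup(\{a\}\times V)$ do. Both products are symmetric monoidal. A map out of $A\boxplus B$ is continuous exactly when it is separately continuous.

\begin{definition}
A jointly surjective family $g_i:S_i\to R$ is \emph{final} if $N\subset R$ is a neighborhood of $r$ exactly when $g_i^{-1}(N)$ is a neighborhood of $s$ for all $(i,s)$ with $g_i(s)=r$. It has \emph{finite type} if for each $r$ it suffices to test a fixed finite set of such pairs.
\end{definition}

Any jointly surjective family of maps from closure spaces to a set is final for a unique closure. The continuity of a map out of $R$ may be tested on a final family.

\begin{lemma}\label{lem:final}
Let $(g_i)$ be final and let $K\in\Cl$. Then $(g_i\otimes 1_K)$ is final if $\otimes=\boxplus$, or $K$ is finite, or $(g_i)$ has finite type.
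\end{lemma}

\begin{proof}
For $\boxplus$, a set is a neighborhood of $(r,k)$ exactly when its two slices through that point are neighborhoods, and the claim follows. For $\times$, suppose that the preimage of $N$ contains a neighborhood $U_s\times V_s$ of $(s,k)$ for each tested preimage $s$ of $r$. Under either remaining hypothesis $V=\bigcap_s V_s$ is a neighborhood of $k$. Then $N$ contains the neighborhood $\bigl(\bigcup g_i(U_s)\bigr)\times V$ of $(r,k)$.
\end{proof}

\subsection{Homotopy}

Let $I_\tau$ be the topological unit interval. Let $J_\top$ be the indiscrete space $\{0,1\}$, and let $J_+$ be $\{0,1\}$ with $c(0)=\{0,1\}$ and $c(1)=\{1\}$. From now on $J$ is one of these and $\otimes$ is $\times$ or $\boxplus$.

\emph{Homotopy}, written $\sim$, is the equivalence relation generated by the two ends of continuous maps $A\otimes J\to B$. Let $\Ho$ be the category of closure spaces and homotopy classes. A functor on $\Cl$ is \emph{homotopy invariant} if it factors through $\Ho$. Maps that are $(J_\top,\times)$-homotopic are homotopic in all six theories~\cite[Section 4]{BM}.

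Given a surjection $\pi$ from a set $S$ to a closure space $A$, the \emph{pulled back closure} on $S$ is $T\mapsto\pi^{-1}c(\pi T)$. A map into $S$ is continuous exactly when its composite with $\pi$ is.

\begin{lemma}\label{lem:pullback}
With this closure, $\pi$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Any section $\sigma$ is continuous. So is the map $S\times J_\top\to S$ with ends $1_S$ and $\sigma\pi$.
\end{proof}

\subsection{Lines and boxes}

Let $\LL$ be the \emph{line} made of copies of $J$ with alternating orientations. For $J=I_\tau$ it is the topological space $\R$. Otherwise it is $\Z$, and the smallest neighborhood of $n$ is $\{n-1,n,n+1\}$, except that for $J=J_+$ and even $n$ it is $\{n\}$. In each case negation, translation by an even integer, and $\max,\min:\LL\times\LL\to\LL$ are continuous.

Parameter intervals are taken in $\LL$. By concatenating homotopies and inserting constant ones, $f\sim g$ if and only if $f$ and $g$ are the ends of a continuous map $A\otimes[0,m]\to B$ for some even $m>0$. Using $\min$ and $\max$, both end inclusions $A\to A\otimes[0,m]$ are homotopy equivalences.

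A \emph{box} is a finite $\otimes$-product of intervals in $\LL$ with integer or infinite endpoints. Its \emph{unit cubes} are the products of intervals $[n,n+1]$ that it contains. They form a final family of finite type, by repeated use of Lemma~\ref{lem:final}. Hence the continuity of a map on $A\otimes(\text{box})$ may be tested on the spaces $A\otimes(\text{unit cube})$.

\begin{definition}
A map between boxes is \emph{axial} if
\begin{enumerate}
\item its coordinates are built from the input coordinates and constants using $\max$, $\min$, negation and even translations, and
\item when one input coordinate moves in some $[n,n+1]$ and the others are fixed, at most one output coordinate moves.
\end{enumerate}
\end{definition}

Axial maps are continuous. For $\times$ this follows from (1). For $\boxplus$, conditions (1) and (2) give separate continuity.

\subsection{Filtrations and correspondences}

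A \emph{filtration} is a functor $X:\R\to\Cl$ with injective structure maps. Up to isomorphism these maps are inclusions, and we also write $X$ for the set $\bigcup_tX_t$. A \emph{correspondence} is a subset $C\subset X\times Y$ that projects onto both factors. Following~\cite[Section 8]{BM}, it is an \emph{$\eps$-correspondence} if, for all $t$,
\begin{enumerate}
\item $C(X_t)\subset Y_{t+\eps}$, and
\item $C(c_{X_t}(A))\subset c_{Y_{t+\eps}}(f(A))$ for all $A\subset X_t$ and all $f:X\to Y$ with graph in $C$,
\end{enumerate}
and the same holds with $X$ and $Y$ exchanged. The \emph{Gromov-Hausdorff distance} $d_{GH}(X,Y)$ is half the infimum of the $\eps$ for which an $\eps$-correspondence exists.

For $\eps>0$ let $Q_\eps$ be the poset $\R\times\{0,1\}$ with $(s,i)\le(t,j)$ when $s+\eps|i-j|\le t$. An \emph{$\eps$-interleaving} of two functors on $\R$ is a functor on $Q_\eps$ that restricts to them on the two lines. The \emph{interleaving distance} $d_I$ is the infimum of the $\eps$ for which one exists. We call interleavings in $\Cl$ \emph{strict}.

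\begin{definition}\label{def:hgh}
An \emph{equivalence} of functors $\R\to\Cl$ is a natural transformation whose components are homotopy equivalences. Write $X\simeq X'$ if there is a zigzag of equivalences from $X$ to $X'$. Let $\dhgh(X,Y)$ be the infimum of $d_{GH}(X',Y')$ over all filtrations $X'\simeq X$ and $Y'\simeq Y$.
\end{definition}

For a poset $P$ and a functor $Z:P\to\Cl$, give $\widehat Z_p=\coprod_{q\le p}Z_q$ the closure pulled back along the natural surjection to $Z_p$. The inclusions $\widehat Z_p\subset\widehat Z_{p'}$ are continuous, and $\widehat Z\to Z$ is an objectwise homotopy equivalence by Lemma~\ref{lem:pullback}. This construction is functorial in $Z$. So every functor $\R\to\Cl$ is equivalent to a filtration, and zigzags between filtrations may be taken to consist of filtrations.

\begin{proposition}\label{prop:strict}
Let $\eps>0$.
\begin{enumerate}
\item If there is an $\eps$-correspondence between filtrations $X$ and $Y$, then some $X'\simeq X$ and $Y'\simeq Y$ are strictly $\eps$-interleaved.
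\item If $X,Y:\R\to\Cl$ are strictly $\eps$-interleaved, then there is an $\eps$-correspondence between some filtrations $X'\simeq X$ and $Y'\simeq Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\pi_1,\pi_2$ be the projections of the correspondence $C$. Put $X'_t=\pi_1^{-1}X_t$ and $Y'_t=\pi_2^{-1}Y_t$, with the pulled back closures. Then $X'_t\subset Y'_{t+\eps}$. Given $S\subset X'_t$, choose $f$ with graph in $C$ whose graph over $\pi_1S$ lies in $S$. Then
\[
\pi_2\bigl(c_{X'_t}(S)\bigr)=C\bigl(c_{X_t}(\pi_1S)\bigr)\subset c_{Y_{t+\eps}}(f\pi_1S)\subset c_{Y_{t+\eps}}(\pi_2S).
\]
So this inclusion is continuous, and by symmetry so is $Y'_t\subset X'_{t+\eps}$.

(2) Let $Z:Q_\eps\to\Cl$ be the interleaving. The restrictions of $\widehat Z$ to the two lines are filtrations of one set, and the diagonal is an $\eps$-correspondence.
\end{proof}

\begin{example}\label{ex:gap}
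A metric space gives the filtration that is empty for $t<0$ and joins points at distance at most $t$ for $t\ge0$. Let $X=\{0,\dots,n\}\subset\R$, and let $Y$ be the same set with all nonzero distances equal to $1$. For $t\geq1$ the maps $x\mapsto\min(x,j)$, $j=n,\dots,0$, contract $X_t$, and $Y_t$ is indiscrete. So the identity $X\to Y$ is an equivalence and $\dhgh(X,Y)=0$, whereas $2d_{GH}(X,Y)\ge n-1$.
\end{example}

\section{Coherent interleavings}\label{sec:coherent}

In this section we construct the functor that will attain the maximum in the isometry theorem.

\subsection{Interleavings in $\infty$-categories}

By an $\infty$-category we mean a quasi-category, and we identify a category with its nerve. We use the following standard facts~\cite{Lurie}.
\begin{enumerate}
\item[(F1)] A natural transformation with invertible components is invertible.
\item[(F2)] For an inclusion $K\subset K'$ of simplicial sets, invertible arrows lift along the restriction $\mathrm{Fun}(K',\D)\to\mathrm{Fun}(K,\D)$.
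\item[(F3)] Every $\infty$-category is a full subcategory of a cocomplete one, where left Kan extensions are given by the usual colimit formula.
\item[(F4)] If all the right mapping spaces of $\D$ have contractible components, then the functor from $\D$ to its homotopy category is an equivalence.
\end{enumerate}

Interleavings and $d_I$ are defined for functors $\R\to\D$ exactly as above. By (F2), the existence of an $\eps$-interleaving depends only on the isomorphism classes of the two functors. A functor $F:\Cl\to\D$ is \emph{homotopy invariant} if its composite with the functor to the homotopy category of $\D$ is. In that case $X\simeq X'$ implies $FX\cong FX'$, by (F1).

\begin{lemma}\label{lem:triangle}
The distance $d_I$ on functors $\R\to\D$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Let $Z$ be an $\eps$-interleaving of $M_0$ and $M_1$, and let $Z'$ be an $\eps'$-interleaving of $M_1$ and $M_2$. Put $(a_0,a_1,a_2)=(0,\eps,\eps+\eps')$ and order $\R\times\{0,1,2\}$ by $(s,i)\le(t,j)$ when $s+|a_i-a_j|\le t$. Using (F3), write $L$ for left Kan extension to this poset, and let $W$ be the pushout of $LZ\leftarrow LM_1\to LZ'$. Among the elements of lines $1$ and $2$ below $(t,0)$ there is a greatest, namely $(t-\eps,1)$. So $LM_1\to LZ'$ is invertible on line $0$, and $W$ restricts there to $M_0$, up to isomorphism. Likewise it restricts to $M_2$ on line $2$.
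\end{proof}

\subsection{Open boxes}

For $t\in\LL$ let $[t]_m=\min(\max(t,-m),m)$. Let $S$ be a finite set. A continuous map $h:A\otimes\LL^{\otimes S}\to B$ is \emph{stationary} if, for some even $m>0$, its value is unchanged when each $t_i$ is replaced by $[t_i]_m$. We call $m$ a \emph{radius}. Every larger even number is also a radius. A stationary map has \emph{faces} $t_i=\pm\infty$.

\begin{lemma}\label{lem:box}
Let $k\in S$. Suppose that stationary maps are given on all faces except $t_k=-\infty$, and that they agree on intersections. Then they are faces of a stationary map.
\end{lemma}

\begin{proof}
Choose a common radius $m$. Regard the data as a function $g(x,u)$, where $u$ lies in a face of $[-m,m]^S$ other than $u_k=-m$. Let $\rho(t)$ be the maximum of $0$ and the numbers $|t_i|-m$ for $i\ne k$. Define
\[
 \lambda(t)_i=[t_i]_m\quad(i\ne k),\qquad \lambda(t)_k=\max\bigl([t_k]_m,\ m-\rho(t)\bigr).
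\]
This map is axial. Indeed, for $i\ne k$, moving $t_i$ inside $[-m,m]$ affects only $\lambda_i$, and any other motion affects only $\lambda_k$.

On a unit cube, either $\rho=0$ throughout and $\lambda_k=m$, or some $\lambda_i$ with $i\ne k$ is constantly $m$ or constantly $-m$. So each unit cube is sent into one given face, and $h(x,t)=g(x,\lambda(t))$ is continuous. It has radius $3m$. If $t_k\geq m$, or if $|t_i|\ge3m$ for some $i\ne k$, then $\lambda_k=[t_k]_m$. So $h$ has the prescribed faces.
\end{proof}

\subsection{The $\infty$-category of closure spaces}

\begin{definition}
An $n$-simplex of $\E$ consists of closure spaces $Z_0,\dots,Z_n$ and stationary maps
\[
 h_{ij}:Z_i\otimes\LL^{\otimes\{i+1,\dots,j-1\}}\to Z_j\qquad(i<j)
\]
such that $h_{ij}(x,t)=h_{kj}(h_{ik}(x,t),t)$ whenever $t_k=+\infty$. Here and below, each map reads only its own coordinates of $t$, and $h_{ii}$ is the identity. For a monotone map $\theta:[n']\to[n]$ put
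\[
 (\theta^*h)_{ij}(x,t)=h_{\theta(i)\theta(j)}(x,\theta_*t),\qquad(\theta_*t)_k=\max\{t_l\mid\theta(l)=k\},
\]
with $\max\varnothing=-\infty$. This makes $\E$ a simplicial set. Let $\gamma:\Cl\to\E$ send a chain of composable maps to the simplex whose $h_{ij}$ are the composites, independent of $t$.
\end{definition}

\begin{proposition}\label{prop:E}
The simplicial set $\E$ is an $\infty$-category with homotopy category $\Ho$, and $\gamma$ is homotopy invariant.
\end{proposition}

\begin{proof}
An inner horn $\Lambda^n_k\to\E$ specifies all $h_{ij}$ other than $h_{0n}$. It specifies the faces $t_l=+\infty$ of $h_{0n}$ as composites, and the faces $t_l=-\infty$ for $l\ne k$ through the faces $d_l$ of the horn. These agree on intersections, so Lemma~\ref{lem:box} provides a filler. An edge of $\E$ is a continuous map, and a $2$-simplex is a stationary homotopy from one map to a composite of two others. The remaining claims follow.
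\end{proof}

\section{Rectification}\label{sec:rect}

In this section we replace coherent diagrams by strict ones. We first treat diagrams whose homotopies have controlled lengths. We then arrange this control for interleavings indexed by the integers, and finally return to the real line.

\subsection{Bounded diagrams}

Let $P$ be a poset with finite intervals. Write $P(a,b)=\{q\mid a<q<b\}$ and $P(a,b]=\{q\mid a<q\le b\}$. Suppose that each $q\in P$ has a positive even \emph{length} $m_q$. A \emph{weighted chain} is a family $t_q\in[0,m_q]$ whose support $\{q\mid t_q\ne0\}$ is a chain. We call $q$ a \emph{cut} of $t$ if $t_q=m_q$.

\begin{definition}
A \emph{bounded diagram} on $P$ consists of lengths $m_q$, closure spaces $Z_p$, and points $h_{ab}(x,t)\in Z_b$ for all $a<b$, $x\in Z_a$ and weighted chains $t$ on $P(a,b)$, such that
\begin{enumerate}
\item[(B1)] $h_{ab}$ is continuous on $Z_a\otimes\bigotimes_{q\in S}[0,m_q]$ for each chain $S\subset P(a,b)$, and
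\item[(B2)] $h_{ab}(x,t)=h_{qb}(h_{aq}(x,t),t)$ for each cut $q$ of $t$.
\end{enumerate}
All the maps $h_{ab}(-,t)$ with given $a,b$ are homotopic, and their classes define the \emph{underlying functor} $P\to\Ho$.
\end{definition}

If $P$ is finite, then any functor $P\to\E$ gives a bounded diagram with the same underlying functor. Indeed, choose a radius $r$ for all maps in its finitely many nondegenerate simplices, and translate $[-r,r]$ to $[0,2r]$.

\begin{proposition}\label{prop:vogt}
For every bounded diagram there is a functor $R:P\to\Cl$, whose structure maps are inclusions, that is isomorphic in $\Ho^P$ to the underlying functor. If $J\ne I_\tau$, and $P$ and all $Z_p$ are finite, then all $R_p$ are finite.
\end{proposition}

\begin{proof}
We follow Vogt's construction, with a modification for $I_\tau$ because products need not preserve quotients in $\Cl$. If $J\ne I_\tau$, let $T_q=[0,m_q]$ and write $\top$ for its greatest element. If $J=I_\tau$, let $T_q$ be $[0,m_q]$ with a new greatest element $\top$, such that $\{\top\}$ is a neighborhood of $\top$ and every neighborhood of $m_q$ contains $\top$. In both cases $\max:T_q\times T_q\to T_q$ is continuous, and the two ends of a continuous map $A\otimes T_q\to B$ are homotopic. (In the second case, a path from $0$ to $\top$ runs through $[0,m_q]$ and then stays at $\top$.) The map $T_q\to[0,m_q]$ sending $\top$ to $m_q$ is continuous, and we use it to evaluate $h$ on weights in $T_q$.

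Let $R_p$ be the set of triples $(a,x,t)$, where $a\le p$, $x\in Z_a$, and $t$ is a chain on $P(a,p]$ with weights in $T_q\setminus\{\top\}$. For $a\le p$ and a chain $S\subset P(a,p]$ define
\[
 \nu:Z_a\otimes\bigotimes_{q\in S}T_q\to R_p
\]
as follows. If no weight is $\top$, then $\nu(a,x,t)=(a,x,t)$. Otherwise $\nu(a,x,t)=(b,h_{ab}(x,t),t|_{P(b,p]})$, where $b$ is greatest with $t_b=\top$. By (B2),
\begin{equation}\label{eq:nu}
 \nu(a,x,t)=\nu\bigl(b,h_{ab}(x,t),t|_{P(b,p]}\bigr)\qquad\text{for every $b$ with }t_b=\top.
\end{equation}
Give $R_p$ the closure for which the maps $\nu$ are final. Extension by zero gives continuous inclusions $R_p\subset R_{p'}$.

If $J=I_\tau$, this family has finite type. A point $(b,y,u)$ has finitely many preimages with $a=b$. Any other preimage has $a<b$ and $t_b=\top$. The set $\{t_b=\top\}$ is a neighborhood of that preimage, and on it $\nu$ factors continuously through a member of the family with $a=b$, by~\eqref{eq:nu}. So these other preimages impose no further condition. By Lemma~\ref{lem:final}, the family $\nu\otimes1_{T_p}$ is therefore final in all six theories.

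Define $i_p:Z_p\to R_p$ by $i_p(x)=(p,x,0)$, and $e_p:R_p\to Z_p$ by $e_p(a,x,t)=h_{ap}(x,t)$. By (B2) we have $e_p\nu(a,x,t)=h_{ap}(x,t)$, so $e_p$ is continuous. Also $e_pi_p=1$.

For $s\in T_p$, let $t\vee s$ be $t$ with $t_p$ replaced by $\max(t_p,s)$ if $a<p$, and let $t\vee s=t$ if $a=p$. By~\eqref{eq:nu}, the formula
\[
 G(\nu(a,x,t),s)=\nu(a,x,t\vee s)
\]
defines a map $G:R_p\otimes T_p\to R_p$. It is continuous on each member of the final family, so it is continuous. Its ends are the identity and $i_pe_p$. Thus $i_p$ and $e_p$ are inverse homotopy equivalences. Finally $e_{p'}i_p=h_{pp'}(-,0)$, so they define an isomorphism in $\Ho^P$. The last claim is clear from the construction.
\end{proof}

The homotopy $G$ has the length of $p$ alone, even if infinitely many elements lie below $p$. This is why we ask for lengths that depend only on the elements of $P$.

\begin{example}\label{ex:cylinder}
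For $P=\{0<1\}$, $m_1=m$ and $h_{01}=f:A\to B$, the space $R_1$ is the \emph{mapping cylinder} $M_m(f)$. It is functorial in $f$. It comes with $j:A\to M_m(f)$ and inverse homotopy equivalences $i:B\to M_m(f)$ and $e:M_m(f)\to B$, where $ej=f$ and $ei=1$. A map $v:B\to C$ and a homotopy $A\otimes[0,m]\to C$ from $u$ to $vf$ induce a map $w:M_m(f)\to C$ with $wj=u$ and $wi=v$.
\end{example}

\subsection{Bounding the lengths}

For $k\ge1$ let $P_k$ be $\Z\times\{0,1\}$, with $(n,i)\le_k(n',i')$ when $n+k|i-i'|\le n'$. The identity $P_{k+1}\to P_k$ is monotone.

\begin{proposition}\label{prop:bounding}
For every functor $\Phi:P_k\to\E$ there is a bounded diagram on $P_{k+1}$ whose underlying functor is the composite $P_{k+1}\to P_k\to\E\to\Ho$.
\end{proposition}

\begin{proof}
We divide the poset into finite windows. We then deform weighted chains so that they have a cut in each window that they cross. Only short simplices of $\Phi$ will be used.

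\emph{Step 1: windows.}
Let $N=2k(k+1)$. Put $d(n)=2k-\lfloor n/(k+1)\rfloor$ for $0\le n\le N$ and $d(n)=0$ otherwise. Then $d(n')\ge d(n)-1$ whenever $0\le n'-n\le k+1$. Hence $\psi(n)=n+d(n)$ is nondecreasing and satisfies
\[
\psi(n+k+1)\ge\psi(n)+k,\qquad \psi(0)=2k,\qquad \psi(N)=N.
\]
Let $V=\{0,\dots,N\}\times\{0,1\}$, $z=(k,0)$ and $\phi(n,i)=(\psi(n),i)$. Then
\begin{enumerate}
\item[(W1)] $\phi:P_{k+1}\to P_k$ is monotone, $q\le_k\phi(q)$, $\phi(V)\subset V$, and $\phi$ is the identity outside $V$;
\item[(W2)] $q\le_kz$ if $q$ lies before $V$, and $z\le_k\phi(q)$ if $q$ lies in or after $V$.
\end{enumerate}
Translating by $j(N+1)$ gives $V_j,z_j,\phi_j$ with the same properties. The \emph{windows} $V_j$ partition the underlying set. For $a<b$, call a window \emph{active} if it lies strictly between the window of $a$ and the window of $b$.

\emph{Step 2: chains with enough cuts.}
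Choose a radius $r_j$ for all maps in the nondegenerate simplices of $\Phi$ on $V_{j-1}\cup V_j\cup V_{j+1}$. Give the elements of $V_j$ the length $m_j=2r_j$, and translate $[-r_j,r_j]$ to $[0,m_j]$. For $a<_kb$ in equal or adjacent windows, $\Phi$ then provides maps $h_{ab}$ satisfying (B1) and (B2).

Now let $a<_kb$ be arbitrary, and let $u$ be a weighted chain on $P_k(a,b)$ with a cut in every active window. Consecutive terms of the chain formed by $a$, the cuts, and $b$ lie in equal or adjacent windows. Let $\bar h_{ab}(x,u)$ be the composite of the corresponding maps $h$. By (B2), any set of cuts that meets every active window gives the same composite. Consequently $\bar h$ satisfies (B2). It is also continuous on $Z_a\otimes B$, whenever $B$ is the box of weighted chains supported in one fixed chain and having a fixed set of cuts that meets every active window.

\emph{Step 3: the deformation.}
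Let $\ell=|V|$. In $P_{k+1}$ give the elements of $V_j$ the length $M_j=(2\ell+3)m_j$. For $a<_{k+1}b$ and a weighted chain $t$ on $P_{k+1}(a,b)$, extended by zero, we define weights $\Theta_{ab}(t)$ one window at a time. Drop the index $j$, and put
\[
 \rho_c(s)=\min\bigl(\max(s-cm,0),m\bigr)\qquad(0\le c\le2\ell+2).
\]
This function rises from $0$ to $m$ on $[cm,(c+1)m]$. In a window that is not active, put $\Theta_{ab}(t)_q=\rho_0(t_q)$. In an active window, list the elements $q_1,\dots,q_\ell$ with nondecreasing first coordinate, and let $s=\max_it_{q_i}$. Place
\begin{align*}
 \text{(i)}\quad&\min\bigl(\rho_0(t_{q_i}),\ \rho_{2i+1}(s)\bigr)&&\text{at }q_i,\\
 \text{(ii)}\quad&\min\bigl(\rho_1(t_{q_i}),\ m-\rho_{2i+2}(s)\bigr)&&\text{at }\phi(q_i),\\
 \text{(iii)}\quad&m-\rho_2(s)&&\text{at }z,
\end{align*}
for $1\le i\le\ell$, and take the maximum of the numbers placed at each element. Thus, as $s$ decreases from $M$, the weights move from $q_i$ to $\phi(q_i)$ one at a time, starting with the last, and then a cut appears at $z$.

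Fix a chain $S\subset P_{k+1}(a,b)$ and a unit cube $K$ of $\bigotimes_{q\in S}[0,M_q]$. In each active window, $s$ takes its values on $K$ in some $[n,n+1]$. We check three claims.

\emph{The supports of all $\Theta_{ab}(t)$, $t\in K$, lie in one chain of $P_k(a,b)$.}
If (i) is nonzero somewhere on $K$, then $q_i\in S$ and $n\ge(2i+1)m$. If (ii) for the index $i'$ is nonzero somewhere, then $q_{i'}\in S$ and $n<(2i'+3)m$. If both occur, then $i\le i'$, so $q_i\le_{k+1}q_{i'}$ and $q_i\le_k\phi(q_{i'})$. Elements of the same type are comparable by (W1). If (iii) is nonzero somewhere, then $n<3m$, so no element of type (i) occurs, and $z\le_k\phi(q_{i'})$ by (W2).

It remains to compare different windows. Let $q\in V_j$ and $q'\in V_{j'}$ lie in $S\cup\{a,b\}$, with $j<j'$. By (W1) and (W2), each of $q$, $\phi_j(q)$ and $z_j$ is at most $\phi_j(q')=q'$, which is at most $\phi_{j'}(q')$. Every element of $V_j$ is at most $z_{j'}$. This proves the claim.

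\emph{Each active window contains an element that is a cut throughout $K$.}
Suppose that some $t_{q_i}$ is at least $2m$ throughout $K$. If $n\ge(2i+2)m$, then (i) is constantly $m$. Otherwise $s\le(2i+2)m$, and (ii) is constantly $m$. If there is no such $i$, then $s\le2m$ on $K$, and (iii) is constantly $m$.

\emph{The map $\Theta_{ab}$ is axial on $K$.}
Let $t_q$ move within $[cm,(c+1)m]$. Since $\rho_{c'}(s)=\max_i\rho_{c'}(t_{q_i})$ for all $c'$, the only quantities that can change are $\rho_c(t_q)$ and $\rho_c(s)$. For $c\le1$ the first occurs at most once in the definition, and the second does not occur. For $c\ge2$ the first does not occur, and the second occurs at most once.

\emph{Step 4: the bounded diagram.}
Put $h'_{ab}(x,t)=\bar h_{ab}(x,\Theta_{ab}(t))$. The three claims and Step 2 give (B1). For (B2), suppose that $t_q=M_j$ with $q\in V_j$. If $V_j$ is active, then $s=M_j$, and the formulas (i)--(iii) reduce to the formula for a window that is not active. Every other window is active for $(a,b)$ exactly when it is active for $(a,q)$ or for $(q,b)$. So $\Theta_{ab}(t)$ consists of $\Theta_{aq}(t)$, a cut at $q$, and $\Theta_{qb}(t)$, and (B2) for $h'$ follows from (B2) for $\bar h$.

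Finally, $h'_{ab}(-,0)$ is the composite of the edges of $\Phi$ along the chain formed by $a$, the active $z_j$, and $b$. It is therefore homotopic to the edge $\Phi(a<b)$.
\end{proof}

\subsection{From the integers to the real line}

Suppose that we have functors $B^n$ from the real interval $[n,n+1]$ to $\Cl$, called \emph{blocks}, and maps $c_n:B^n_{n+1}\to B^{n+1}_{n+1}$, called \emph{links}, for $n\in\Z$. Their \emph{concatenation} $B[c]:\R\to\Cl$ has value $B^n_t$ for $n\le t<n+1$. Its structure maps are composites of links and structure maps of blocks.

\begin{lemma}\label{lem:links}
If $c_n\sim c_n'$ for all $n$, then $B[c]\simeq B[c']$.
\end{lemma}

\begin{proof}
It suffices to change the links with $n<0$ and the links with $n\geq0$ separately.

Suppose first that $c_n=c_n'$ for $n\ge0$. For $n<0$ choose a homotopy $G_n$ from $c_n$ to $c_n'$, of length $m_n$. Replace $B^n$ by $B^n\otimes[0,m_n]\otimes\dots\otimes[0,m_{-1}]$, and its link by $G_n\otimes1$. The inclusions at the least and at the greatest corner are equivalences from $B[c]$ and from $B[c']$ to the new concatenation.

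Suppose next that $c_n=c'_n$ for $n<0$. We construct blocks $T^n$ and natural maps $\alpha,\beta:T^n\to B^n$ that are objectwise homotopic homotopy equivalences. For $n\le0$ take $T^n=B^n$ and $\alpha=\beta=1$, with the given links between these blocks. Given $T^n$ with $n\geq 0$, choose a homotopy from $c_n'\beta$ to $c_n\alpha$ on $T^n_{n+1}$, of length $m$. Put
\[
 T^{n+1}_t=M_m\bigl(T^n_{n+1}\xrightarrow{c_n\alpha}B^{n+1}_{n+1}\to B^{n+1}_t\bigr),
\]
with link $j$. Let $\alpha=e$, and let $\beta$ be induced by the identity of $B^{n+1}_t$ and the chosen homotopy (Example~\ref{ex:cylinder}). Both are left inverse to $i$, so they are homotopic homotopy equivalences. Moreover $\alpha j=c_n\alpha$ and $\beta j=c_n'\beta$. We obtain equivalences $B[c]\leftarrow T[j]\to B[c']$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $\Gamma\subset\R$ be closed, discrete and unbounded in both directions. Let $X:\R\to\Cl$ and $A:\Gamma\to\Cl$, and suppose that $A\cong X|_\Gamma$ in $\Ho^\Gamma$. Then there is $X'\simeq X$ with $X'|_\Gamma=A$.
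\end{proposition}

\begin{proof}
After reparametrizing, $\Gamma=\Z$. Choose $u_n:A_n\to X_n$ representing the isomorphism, and homotopy inverses $v_n$. Let $a_n:A_n\to A_{n+1}$ and $x_n:X_n\to X_{n+1}$ be the structure maps. Choose a homotopy from $a_n$ to $v_{n+1}x_nu_n$, of length $m_n$. Define a block by
\[
B^n_n=A_n,\qquad B^n_t=M_{m_n}(A_n\xrightarrow{u_n}X_n\to X_t)\quad(n<t\le n+1).
\]
The homotopy gives a link $c_n:B^n_{n+1}\to A_{n+1}$ with $c_nj=a_n$ and $c_ni=v_{n+1}$. Then $X'=B[c]$ restricts to $A$.

We have $c_n\sim c_nie=v_{n+1}e$. By Lemma~\ref{lem:links}, $X'$ is equivalent to the concatenation of the $B^n$ with links $v_{n+1}e$. Similarly, $X$ is equivalent to the concatenation of its restrictions to $[n,n+1]$ with links $u_{n+1}v_{n+1}$ in place of identities. The maps $u_n$ and $e$ form an equivalence from the first concatenation to the second.
\end{proof}

\section{Stability and isometry}\label{sec:stability}

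We now prove the main results.

\subsection{Arbitrary filtrations}

\begin{theorem}[Coherent Stability Theorem]\label{thm:stability}
Let $\D$ be an $\infty$-category and let $F:\Cl\to\D$ be homotopy invariant. For all filtrations $X$ and $Y$,
\[
 d_I(FX,FY)\le2\dhgh(X,Y)\le 2d_{GH}(X,Y).
\]
\end{theorem}

\begin{proof}
Let $\eps>2\dhgh(X,Y)$. By Proposition~\ref{prop:strict}(1), some $X'\simeq X$ and $Y'\simeq Y$ are strictly $\eps$-interleaved. Applying $F$ gives an $\eps$-interleaving of $FX'\cong FX$ and $FY'\cong FY$.
\end{proof}

For $(J_\top,\times)$ this applies to the homotopy types of the Vietoris-Rips and \v{C}ech complexes of closure spaces, since homotopic maps induce maps in the same contiguity class~\cite[Section 6]{BM}. For any of the six theories it applies to the cubical chain complex, regarded as an object of the derived $\infty$-category.

\begin{theorem}[Isometry Theorem]\label{thm:isometry}
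For all filtrations $X$ and $Y$,
\[
 d_I(\gamma X,\gamma Y)=2\dhgh(X,Y).
\]
\end{theorem}

\begin{proof}
One inequality is Theorem~\ref{thm:stability}, by Proposition~\ref{prop:E}. For the other, let $Q_\eps\to\E$ be an $\eps$-interleaving of $\gamma X$ and $\gamma Y$. Let $k\ge1$ and $\delta=\eps/k$. Restrict the interleaving to $P_k$ along $(n,i)\mapsto(n\delta,i)$.

Propositions~\ref{prop:bounding} and~\ref{prop:vogt} give a functor $R:P_{k+1}\to\Cl$ whose two lines are isomorphic, as functors to $\Ho$, to the restrictions of $X$ and $Y$ to $\delta\Z$. Proposition~\ref{prop:extend} extends these lines to $X'\simeq X$ and $Y'\simeq Y$. For $t\in\R$ and $n=\lceil t/\delta\rceil$, consider
\[
 X'_t\to X'_{n\delta}=R_{(n,0)}\to R_{(n+k+1,1)}=Y'_{(n+k+1)\delta}\to Y'_{t+(k+2)\delta}.
\]
Since $R$ is a functor, these maps and the corresponding ones from $Y'$ to $X'$ form a strict $(k+2)\delta$-interleaving. By Proposition~\ref{prop:strict}(2), $2\dhgh(X,Y)\le(1+2/k)\eps$. Let $k\to\infty$.
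\end{proof}

\begin{corollary}\label{cor:universal}
The distance $\dhgh$ is an extended pseudometric. It is the largest one that is bounded by $d_{GH}$ and vanishes on all pairs $X\simeq X'$.
\end{corollary}

\begin{proof}
The triangle inequality follows from Theorem~\ref{thm:isometry} and Lemma~\ref{lem:triangle}. If $d$ is another such pseudometric, then $d(X,Y)=d(X',Y')\le d_{GH}(X',Y')$ whenever $X'\simeq X$ and $Y'\simeq Y$.
\end{proof}

\subsection{Weighted directed graphs}

A \emph{weight} on a digraph assigns real numbers to its vertices and edges, so that no edge has smaller weight than its endpoints. The vertices and edges of weight at most $t$ form a filtration. We do not know whether the infimum defining $\dhgh$ is attained in general, but it is in the following case.

\begin{theorem}\label{thm:finite}
Let $J\ne I_\tau$. Let $X$ and $Y$ be nonempty finite weighted digraphs with $\eps=2\dhgh(X,Y)<\infty$. Then there is a finite digraph $G$ with weights $w,w'$ such that $(G,w)\simeq X$, $(G,w')\simeq Y$ and $\|w-w'\|_\infty=\eps$.
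\end{theorem}

\begin{proof}
Let $S$ be the set of all weights in $X$ and $Y$. Put $\Gamma=S+\eps\Z$ if $\eps>0$, and $\Gamma=S+\Z$ if $\eps=0$. Let $\lfloor t\rfloor$ denote the greatest element of $\Gamma$ that is at most $t$. Then $X_t=X_{\lfloor t\rfloor}$ and $Y_t=Y_{\lfloor t\rfloor}$. Precomposing the zigzag of Proposition~\ref{prop:extend} with $\lfloor-\rfloor$ shows the following:
\begin{equation}\label{eq:step}
 \text{if }A\cong X|_\Gamma\text{ in }\Ho^\Gamma,\text{ then }A_{\lfloor-\rfloor}\simeq X.
\end{equation}
The same holds for $Y$.

Suppose that $\eps=0$. By Theorem~\ref{thm:stability} there is a $\delta$-interleaving in $\Ho$ with $2\delta$ smaller than every gap of $\Gamma$. It gives an isomorphism $Y|_\Gamma\cong X|_\Gamma$. So $X\simeq Y$ by~\eqref{eq:step}, and we may take $(G,w)=(G,w')=X$.

Suppose that $\eps>0$. Let $a=\min S$ and $b=\max S$. Let $P\subset Q_\eps$ consist of the $(t,i)$ with $t\in\Gamma\cap[a,b]$, together with the greatest element $z=(b+\eps,0)$. Choose $\eta>0$ so small that $\lambda(t)=t+\eta(t-a)$ satisfies $\lfloor\lambda(t)\rfloor=t$ for the finitely many $t$ that occur in $P$. Then $(t,i)\mapsto(\lambda(t),i)$ is a monotone map $P\to Q_{(1+\eta)\eps}$.

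By Theorem~\ref{thm:stability}, $\gamma X$ and $\gamma Y$ are $(1+\eta)\eps$-interleaved. Pull this interleaving back to $P$ and apply Proposition~\ref{prop:vogt}. We obtain a functor $R$ from $P$ to finite digraphs and inclusions. Let $G=R_z$, and define $Z:Q_\eps\to\Cl$ by
\[
 Z_{(t,i)}=\begin{cases}\varnothing&\text{if }t<a,\\ R_{(\lfloor t\rfloor,i)}&\text{if }a\le\lfloor t\rfloor\le b,\\ G&\text{if }\lfloor t\rfloor>b.\end{cases}
\]
This is a functor because $\lfloor t+\eps\rfloor=\lfloor t\rfloor+\eps$. Its two lines are the filtrations of weights $w,w'$ on $G$ with $\|w-w'\|_\infty\le\eps$.

Both $X$ and $Y$ are constant on $[b,\infty)$, so there the interleaving maps are invertible in $\Ho$. Hence both maps $R_{(b,i)}\to G$ are homotopy equivalences. Thus on $\Gamma$ the two lines of $Z$ are isomorphic to $X$ and $Y$ as functors to $\Ho$, and~\eqref{eq:step} gives the required equivalences. Finally, the diagonal of $G$ is a $\|w-w'\|_\infty$-correspondence, so $\|w-w'\|_\infty\ge\eps$.
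\end{proof}

\section{Functors to ordinary categories}\label{sec:ordinary}

We end by examining the hypotheses on the functor.

\subsection{Stability implies homotopy invariance}

\begin{theorem}\label{thm:necessary}
Let $H$ be a functor from $\Cl$ to a locally small category. The following are equivalent.
\begin{enumerate}
\item $H$ is $(J_\top,\times)$-homotopy invariant.
\item $d_I(HX,HY)\le2d_{GH}(X,Y)$ for all filtrations $X,Y$.
\item $d_I(HX,HY)<\infty$ whenever $d_{GH}(X,Y)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication from (1) to (2) is $(*)$, and (2) implies (3). Assume (3) and let $A\in\Cl$. Let $K$ be an indiscrete space of cardinality greater than that of $\mathrm{End}(HA)$. The graph of the projection is a $0$-correspondence between the constant filtrations $A\times K$ and $A$. Interleaved constant functors are isomorphic, so $H(A\times K)\cong HA$.

Hence two of the inclusions $A\to A\times K$, at distinct points $k,l\in K$, have the same image under $H$. Composing with a map $K\to J_\top$ that separates $k$ and $l$ shows that $H$ identifies the two end inclusions $A\to A\times J_\top$. This gives (1).
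\end{proof}

\subsection{When coherence is needed}

Let $d_{\Ho}(X,Y)$ be the interleaving distance between $X$ and $Y$ as functors to $\Ho$. It is the maximum of $d_I(HX,HY)$ over homotopy-invariant functors $H$ to ordinary categories. By Theorem~\ref{thm:stability}, $d_{\Ho}\le2\dhgh$.

\begin{theorem}\label{thm:ordinary}
If $(J,\otimes)=(I_\tau,\boxplus)$, then $d_{\Ho}=2\dhgh$. In each of the other five theories there are filtrations with $d_{\Ho}(X,Y)\le1$ and $2\dhgh(X,Y)\ge3/2$.
\end{theorem}

\begin{proof}
Consider $(I_\tau,\boxplus)$. Let $f:A\to B$ and $n\ge1$. Unwinding the definition of $\E$, an element of $\pi_n$ of the right mapping space, based at $f$, is represented by a stationary map $\sigma:A\boxplus\R^{\boxplus n}\to B$ all of whose faces are constantly $f$. It is trivial if there is a stationary map $\tilde\sigma(x,t,s)$ whose face $s=-\infty$ is $\sigma$ and whose other faces are constantly $f$.

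Let $m$ be a radius of $\sigma$. Put $\tilde\sigma(x,t,s)=f(x)$ for $s\ge1$, and
\[
 \tilde\sigma(x,t,s)=\sigma\Bigl(x,\ -m+\frac{t_1+m}{1-\max(s,0)},\ t_2,\dots,t_n\Bigr)\qquad\text{for }s<1.
\]
For fixed $x$ and $t$, this equals $f(x)$ for all $s$ near $1$. So $\tilde\sigma$ is separately continuous. It is stationary and has the required faces. By (F4), $\E\to\Ho$ is an equivalence, and Theorem~\ref{thm:isometry} gives the first claim.

For the second claim, consider
\[
 A=S^1\xrightarrow{f}B=S^1\xrightarrow{g}C=\R P^2\xrightarrow{k}D=S^2,
\]
where $f$ is the double cover, $g$ is the inclusion of the $1$-skeleton, and $k$ collapses it. Both $gf$ and $kg$ are null-homotopic. For $(I_\tau,\times)$ we use these topological spaces and ordinary singular chains. Singular chains make sense for all closure spaces and are homotopy invariant by the usual prism operator.

For the four theories with $J\neq I_\tau$, embed the manifolds smoothly in Euclidean spaces, with $A$ and $B$ round. Make each a connected graph by joining points at distance at most $r_A,r_B,r_C,r_D$ respectively. Choose $r_D$, $r_C$, $r_B$, $r_A$ sufficiently small, in this order. By uniform continuity, $f$, $g$ and $k$ are graph maps, and sampling a null-homotopy of $gf$ at closely spaced times gives a $(J_\top,\times)$-homotopy to a constant map. Here we use the normalized $(J_+,\boxplus)$ cubical chains. They send maps homotopic in any of these four theories to chain homotopic maps~\cite[Sections 4 and 5]{BM}.

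In all five cases there are classes $\alpha\in H_1(A)$ and $\beta\in H_1(B)$ with $f_*\alpha=2\beta$. Take the fundamental classes, represented in the graphs by a fine regular $2n$-gon and $n$-gon. We claim that
\begin{equation}\label{eq:bockstein}
 \text{if $\zeta\in H_2(C;\Z/2)$ has integral Bockstein $g_*\beta$, then $k_*\zeta\ne0$.}
\end{equation}
For singular homology this holds because $g_*\beta\ne0$ and $k_*$ is injective on $H_2(C;\Z/2)$.

For the graphs, extend a discrete cube of dimension at most $3$ multilinearly, and project it to the manifold from a tubular neighborhood. This commutes with faces and degeneracies. So it defines a chain map $\chi$ to singular cubical chains in degrees at most $3$. For small scales, the projected straight-line homotopy shows that $\chi$ commutes with $k_*$ in degrees at most $2$, and that $\chi g_*\beta$ is the generator of $H_1(\R P^2)$. Since $\chi$ commutes with the Bockstein, \eqref{eq:bockstein} follows from the singular case.

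Let $X$ take the values $A,B,C,D$ on $[0,1),[1,2),[2,3),[3,4)$, and be a point elsewhere. Replace it by an equivalent filtration. Let $Y$ be constantly a point. Each $X_t$ receives exactly one homotopy class from the point, and each $X_t\to X_{t+2}$ is null-homotopic. So $d_{\Ho}(X,Y)\le1$.

Suppose that $2\dhgh(X,Y)<3/2$. By Proposition~\ref{prop:strict}, some $X'\simeq X$ and $Y'\simeq Y$ are strictly $\eps$-interleaved, with $1\le\eps<3/2$. On homology we may identify $X'_0\to X'_1\to X'_{2\eps}\to X'_{1+2\eps}$ with $A\to B\to C\to D$. We omit the maps of the interleaving from the notation.

Choose cycles $a$ in $X'_0$ and $b$ in $X'_1$ representing $\alpha$ and $\beta$, and a chain $e$ in $X'_1$ with $a=2b+\partial e$. Since $Y'$ is objectwise contractible, $a=\partial p$ in $Y'_\eps$ and $b=\partial p'$ in $Y'_{1+\eps}$. The chain $p-e$ in $X'_{2\eps}$ has boundary $2b$. So it represents a class $\zeta$ modulo $2$ with Bockstein $g_*\beta$. On the other hand, $p-e-2p'$ is a cycle in $Y'_{1+\eps}$, so it is a boundary there and in $X'_{1+2\eps}$. Thus $k_*\zeta=0$, contradicting~\eqref{eq:bockstein}.
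\end{proof}

\begin{remark}
Ordinary functors always determine $\dhgh$ up to a constant factor, by the subsampling argument of~\cite{LS}. Given an $\eps$-interleaving in $\Ho$, choose representatives of the maps $X_{2n\eps}\to Y_{(2n+1)\eps}\to X_{(2n+2)\eps}$. Apply Proposition~\ref{prop:extend} to the even terms and to the odd terms of this sequence. The resulting $X'\simeq X$ and $Y'\simeq Y$ are strictly $3\eps$-interleaved, so $2\dhgh\le3d_{\Ho}$. We make no claim about the best constant.
\end{remark}

\begin{remark}
The formula for $\tilde\sigma$ also gives an $(I_\tau,\boxplus)$-contraction of the circle; compare~\cite{De}. So the $(I_\tau,\boxplus)$ cubical homology of the circle is that of a point, and it differs from singular homology, which is the theory for $(I_\tau,\times)$. This is the comparison left open in~\cite[Section 5]{BM}.
\end{remark}

\begin{thebibliography}{99}

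\bibitem{BL} A.~J. Blumberg and M.~Lesnick, \emph{Universality of the homotopy interleaving distance}, Trans. Amer. Math. Soc. 376 (2023). arXiv:1705.01690.

\bibitem{BV} J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{BM} P.~Bubenik and N.~Mili\'cevi\'c, \emph{Homotopy, homology, and persistent homology using closure spaces}, J. Appl. Comput. Topol. 8 (2024). arXiv:2104.10206.

\bibitem{CK} D.~Carranza and K.~Kapulkin, \emph{Cubical setting for discrete homotopy theory, revisited}, Compos. Math. 160 (2024). arXiv:2202.03516.

\bibitem{CKK} D.~Carranza, K.~Kapulkin and J.~Kim, \emph{Nonexistence of colimits in naive discrete homotopy theory}, arXiv:2306.02219.

\bibitem{Cech} E.~\v{C}ech, \emph{Topological spaces}, revised edition, Wiley, 1966.

\bibitem{CdSO} F.~Chazal, V.~de~Silva and S.~Oudot, \emph{Persistence stability for geometric complexes}, Geom. Dedicata 173 (2014). arXiv:1207.3885.

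\bibitem{De} F.~Deloup, \emph{The fundamental group of the circle is trivial}, Amer. Math. Monthly 112 (2005), 417--425.

\bibitem{GS} S.~Goyal and R.~Santhanam, \emph{(Lack of) model structures on the category of graphs}, arXiv:1902.09182.

\bibitem{KK} K.~Kapulkin and K.~Koyanagi, \emph{Stability of persistent path homology of path complexes}, arXiv:2607.26226.

\bibitem{LS} E.~Lanari and L.~Scoccola, \emph{Rectification of interleavings and a persistent Whitehead theorem}, Algebr. Geom. Topol. 23 (2023). arXiv:2010.05378.

\bibitem{Lurie} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Me} F.~M\'emoli, \emph{A distance between filtered spaces via tripods}, arXiv:1704.03965.

\bibitem{MO} F.~M\'emoli and O.~B. Okutan, \emph{Quantitative simplification of filtered simplicial complexes}, Discrete Comput. Geom. 65 (2021). arXiv:1801.02812.

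\bibitem{Sc} L.~Scoccola, \emph{Locally persistent categories and metric properties of interleaving distances}, Ph.D. thesis, University of Western Ontario, 2020.

\bibitem{Vogt} R.~M. Vogt, \emph{Homotopy limits and colimits}, Math. Z. 134 (1973), 11--52.

\end{thebibliography}

\end{document}
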